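# On the stability of truncated perfectly matched layers in elastodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A perfectly matched layer (PML) with constant damping that fills an orthotropic plane has no growing modes exactly when the medium satisfies a condition of Bécache, Fauqueux and Joly, whose necessity was proved by Lu. We study the layer used in computations, which has variable damping, finite thickness and Dirichlet walls, and obtain a different answer. In every dimension and for every elasticity tensor, the classical truncated layer is stable for all damping profiles if and only if two explicit commutation relations hold. Otherwise it is exponentially unstable for all sufficiently strong damping. For isotropic media it is unstable for every nonzero damping. In two dimensions we classify all anisotropic media in the presence of a frequency shift as well. We show that the shift restores stability under the condition of Bécache, Fauqueux and Joly, and we find the asymptotically sharp amount of shift required.

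## 1. Introduction

Simulations of elastic waves in unbounded media require an artificial boundary, and Bérenger's PML [5] is the most common way to provide one. Consider a homogeneous solid in $\mathbb R^d$, $d\ge2$, of unit density. Its elasticity tensor $C$ has the usual symmetries and is positive definite on symmetric matrices. Navier's equation reads
$$
\partial_t^2u+\Gamma(-i\nabla)u=0,\qquad \Gamma(k)_{il}=\sum_{j,m}C_{ijlm}k_jk_m .
$$
For the time dependence $e^{-i\omega t}$, a PML in the $x_d$-direction makes the substitution
$$
\partial_d\to s^{-1}\partial_d,\qquad s=1+\frac{\sigma(x_d)}{\gamma-i\omega}.
$$
Here $\sigma\geq0$ is the damping and $\gamma\ge0$ is the frequency shift of Kuzuoglu and Mittra [12]. The classical layer has $\gamma=0$.

### 1.1. The unbounded layer

Let $d=2$, use Voigt's notation, and put $b=c_{12}+c_{33}$. In an orthotropic medium ($c_{13}=c_{23}=0$) we have $\det(\Gamma(1,p)-\lambda)=f_\lambda(p^2)$, where
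$$
f_\lambda(\eta)=(c_{11}-\lambda+c_{33}\eta)(c_{33}-\lambda+c_{22}\eta)-b^2\eta .
$$
The discriminant $\delta(\lambda)$ of $f_\lambda$ is a polynomial of degree at most two. Consider the condition
$$
c_{13}=c_{23}=0,\qquad b\ne0,\qquad \delta(\lambda)\ge0\ \text{ for all }\lambda\ge0. \tag{BFJ}
$$
Suppose that $\gamma=0$ and that $\sigma$ is a positive constant in the whole plane. Bécache, Fauqueux and Joly [2] proved that (BFJ) excludes modes with $\operatorname{Im}\omega>0$. Lu [13, Theorem 5] proved their conjecture that the converse holds among orthotropic media with $b\neq0$. In the notation of [13], $\delta(\lambda)=\lambda^2\Delta(1/\lambda)$.

### 1.2. The truncated layer

In a computation the damping varies and the layer ends at a wall, usually with a zero Dirichlet condition, as described in [13, §1.2]. We therefore work in a slab $0<x_d<L$, which contains both the physical region and the layers. The profile $\sigma\ge0$ is any nonzero function in $L^\infty(0,L)$. A *mode* is a field $e^{i(\kappa\xi\cdot x'-\omega t)}U(x_d)\neq0$, with $\kappa\ge0$ and $\xi\in\mathbb R^{d-1}$ a unit vector, such that
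$$
\Gamma(\kappa\xi,-is^{-1}\partial_d)U=\omega^2U,\qquad U(0)=U(L)=0. \tag{1}
$$
As in [2, 13], the layer is called *stable* if no mode has $\operatorname{Im}\omega>0$.

For scalar waves, stability of truncated layers with variable damping was proved in waveguides by Bécache and Kachanovska [3]. For elastic waves, boundaries were treated through half-plane problems in [7, 8]. The review [9] draws from such analyses the principle that a PML with boundaries does not grow exponentially if neither the unbounded PML nor the undamped boundary problem does. The stabilizing effect of $\gamma$ was studied in [1, 4].

### 1.3. Elastodynamics: failure of (BFJ) after truncation

We show that this principle fails in a slab, and we find the criterion that replaces (BFJ). Write
$$
\Gamma(\xi,p)=Ap^2+B(\xi)p+E(\xi),\qquad \Sigma=\int_0^L\sigma\,dx_d,\qquad g=\gamma L\Sigma .
$$
Accurate absorption requires large $\Sigma$. We introduce the commutation condition
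$$
AB(\xi)=B(\xi)A,\qquad B(\xi)A^{-1}E(\xi)=E(\xi)A^{-1}B(\xi)\qquad\text{for all }\xi. \tag{CC}
$$
For an orthotropic plane, (CC) means that $b=0$ or $c_{11}=c_{22}=c_{33}$. It is incompatible with (BFJ). Our results are the following.

1. **Any dimension and any tensor (Theorem 1).** Under (CC) every layer is stable. Without (CC), every classical layer with large $\Sigma$ is unstable.
2. **Any planar tensor, with shift (Theorem 2).** For fixed $\gamma L>0$ and large $\Sigma$, the layer is stable if and only if (BFJ) or (CC) holds. Under (BFJ), stability sets in as $\Sigma\to\infty$ at an explicit value $g=g_*(C)$.
3. **Arbitrary damping (Theorem 3).** For isotropic media, and for almost every orthotropic plane, the classical layer is unstable for every $\Sigma>0$.

### 1.4. Methodology: mode conversion at the wall

A wall converts evanescent waves into one another, and this can increase their amplitudes. A classical layer can change their phases by large amounts while adding almost no decay. A round trip between the two walls can then produce a growing mode.

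To prove this we combine the factorization of positive matrix polynomials [10] with two classical methods for locating zeros of exponential sums. One is the harmonic-function argument used by Sokal [14] for the Beraha–Kahane–Weiss theorem. The other is Bohr's use of Kronecker's theorem.

Section 2 constructs the dispersion function. Section 3 proves the general criterion, and Section 4 classifies planar media. Section 5 treats arbitrary damping and gives examples. Section 6 lists open problems. The letter $M$ denotes positive constants depending only on $C$.

## 2. The dispersion function

Fix $\xi$. As a first-order system, (1) has a constant coefficient matrix multiplied by $s(x_d)$. Its solvability therefore depends on $s$ only through $\tilde L=\int_0^Ls\,dx_d=L+\Sigma/(\gamma-i\omega)$. So we may replace (1) by
$$
-AU''-izBU'+z^2EU=h^2U,\quad U(0)=U(1)=0,\qquad z=\kappa\tilde L,\quad h=\omega\tilde L. \tag{2}
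$$
Let $\mathcal D(z,h)$ be the determinant at $1$ of the matrix solution with initial value $0$ and initial derivative $I$. It is entire, and its zeros give the modes.

If $\omega\ne0$ and $\operatorname{Im}\omega\ge0$, then $\operatorname{Im}h>0$. Such an $\omega$ is not a mode for $\kappa=0$, since (2) then forces $h^2>0$.

For $\kappa>0$ put $v=\omega/\kappa$, $\lambda=v^2$, $a=\kappa L$ and $D(\lambda,z)=\mathcal D(z,vz)$. Then $D(\lambda,0)=1$, and
$$
z=a+\frac{i\Sigma}{v+i\gamma L/a}=a+\frac{i\Sigma}{v}+\frac{g}{av\,\bigl(v+ig/(a\Sigma)\bigr)}. \tag{3}
$$
Stability means that $D(v^2,z)\ne0$ for all $\xi$, all $a>0$ and all $\operatorname{Im}v>0$, with $z$ given by (3).

We normalize the symbol as
$$
Q_\lambda(p)=A^{-1/2}(\Gamma(\xi,p)-\lambda)A^{-1/2}=p^2+\hat Bp+K(\lambda).
$$
Let $\lambda_c>0$ be the minimum over $p\in\mathbb R$ of the least eigenvalue of $\Gamma(\xi,p)$. For $\lambda<\lambda_c$, the matrix $Q_\lambda(p)$ is positive definite for all real $p$.

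**Lemma 1.** *Let $Q(p)=p^2+\hat Bp+K$ be Hermitian and positive definite for real $p$. Put $H=\frac1{2\pi}\int_{\mathbb R} Q(p)^{-1}dp$, and let $\dagger$ be the adjoint for the inner product $\langle H^{-1}\cdot,\cdot\rangle$. There is a matrix $T$, with spectrum in the open right half-plane, such that $T+T^\dagger=H^{-1}$ and the solution of $Q(-i\partial_z)Y=0$, $Y(0)=0$, $Y'(0)=I$ satisfies*
$$
\det Y(z)=\det H\,\det e^{zT^\dagger}\,\det\bigl(I-e^{-zT^\dagger}e^{-zT}\bigr). \tag{4}
$$
*Every subspace invariant under $T$ and $T^\dagger$ is invariant under $\hat B$ and $K$.*

*Proof.* Suppose that a solution $U$ decays on a half-line and vanishes at $0$. Its extension by zero satisfies $\int\langle Q\hat U,\hat U\rangle dp=0$, so $U=0$. Since $\det Q$ has no real roots, a dimension count shows that the solutions decaying at $+\infty$ and at $-\infty$ are $e^{-yT}U(0)$ and $e^{yT'}U(0)$, for certain matrices $T,T'$.

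The Green matrix $G(y)=\frac1{2\pi}\int Q(p)^{-1}e^{ipy}dp$ thus equals $e^{-yT}H$ for $y>0$ and $e^{yT'}H$ for $y<0$. From $G(-y)=G(y)^*$ we get $T'=HT^*H^{-1}=T^\dagger$. The jump of $G'$ gives $(T+T^\dagger)H=I$. Hence $Y=(e^{zT^\dagger}-e^{-zT})H$, which proves (4).

Substituting the two exponentials in the equation gives $K=T^2-i\hat BT$ and $i\hat B(T+T^\dagger)=T^2-(T^\dagger)^2$. This proves the last assertion. ∎

If $\tau$ runs over the eigenvalues of $T$, the roots of $\det Q$ are $i\tau$ and $-i\bar\tau$. For $Q=Q_\lambda$, the matrices $H$ and $T=-G'(0+)H^{-1}$ are analytic in $\lambda<\lambda_c$, by contour integration. We call a pair of matrices *irreducible* if it has no nonzero proper common invariant subspace.

**Lemma 2.** *Every open interval in $(0,\lambda_c)$ contains an open subinterval $\mathcal I$ with the following properties.*

(i) *In an orthonormal basis that is real-analytic in $\lambda\in\mathbb R$, the pair $(\hat B,K(\lambda))$ splits into blocks $(B_\alpha(\lambda),K_\alpha(\lambda))$. Each block is irreducible for $\lambda\in\mathcal I$.*

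(ii) *On $\mathcal I$, the matrix $T$ of each block is diagonalizable, $T=\sum_{j=1}^\ell\tau_j\Pi_j$, with distinct analytic eigenvalues $\tau_j$ and analytic eigenprojections $\Pi_j$.*

*Proof.* (i) The Hermitian matrices commuting with $\hat B$ and $K(\lambda)$ are the solutions of a real linear system that is polynomial in $\lambda$. Choose a point $\lambda_1$ of the interval where this system has maximal rank. Split $\mathbb C^d$ orthogonally into irreducible subspaces at $\lambda_1$, and take a Hermitian matrix having exactly these eigenspaces. By Cramer's rule it is the value at $\lambda_1$ of a polynomial solution $Z(\lambda)$.

By Rellich's theorem [11, Ch. II, §6], an analytic Hermitian family on $\mathbb R$ has an analytic orthonormal eigenbasis. Apply this to $Z$, and group the vectors whose eigenvalues agree identically. Outside a discrete set the groups span the eigenspaces of $Z(\lambda)$. By continuity they span invariant subspaces for every $\lambda$. These are irreducible at $\lambda_1$, and irreducibility is an open condition.

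(ii) Let $f(p,\lambda)$ be the square-free part of $\det(\Gamma(\xi,p)-\lambda)$. For real $p$ the matrix $\Gamma(\xi,p)$ is diagonalizable, so $f(p,\Gamma(\xi,p))\equiv0$. Hence $fQ_\lambda^{-1}$ is a polynomial. For all but finitely many $\lambda$, the roots of $f(\cdot,\lambda)$ are simple. Then $Q_\lambda^{-1}$ has simple poles, $G$ is a sum of pure exponentials on $y>0$, and $T$ is diagonalizable. It remains to shrink the interval. ∎

Fix a block, of size $m$, and let $m_j=\operatorname{rank}\Pi_j$. For $v\in\mathcal J=\sqrt{\mathcal I}$, expand
$$
F(v,z)=\det\bigl(I-e^{-zT^\dagger}e^{-zT}\bigr)=\sum_\mu c_\mu(v)e^{-z\mu(v)}. \tag{5}
$$
The exponents $\mu$ are distinct functions, each a sum of some of the $\tau_j$ and $\bar\tau_j$, and $c_\mu\not\equiv0$. The exponent $0$ has coefficient $1$, and all others have positive real part. All these functions continue holomorphically to a neighborhood of $\mathcal J$. By (4), a zero of $F$ there with $z\neq0$ is a zero of $D$.

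## 3. Stability of the classical layer in any dimension

We consider a sequence of stable layers for one medium, with parameters $\Sigma_n\to\infty$, $\gamma_n$, $L_n$ and $g_n$, and derive restrictions on each block.

### 3.1. Oscillating evanescent waves

**Lemma 3.** *If $\gamma_nL_n/\Sigma_n\to0$, then $\tau_j=\nu_j+i\beta$ on $\mathcal J$, where $\nu_j>0$ and $\beta$ is a real constant depending only on the block.*

*Proof.* We first show that every exponent in (5) is real on $\mathcal J$. For real $v$ we have $F(v,\bar z)=\overline{F(v,z)}$. So if the claim fails, $\operatorname{Im}\mu>0$ for some $\mu$ at some point of $\mathcal J$. On a small nearby disc $\Omega$ in the upper half-plane, all nonzero exponents have positive real part, and
$$
t_0(v)=\max_{\mu\not\equiv0}\frac{\operatorname{Im}(\mu(v)/v)}{\operatorname{Re}\mu(v)}>0 .
$$

For $t>0$ and $\mu\ne\mu'$, the function $(t+i/v)(\mu-\mu')$ is not constant. Otherwise $\mu-\mu'$ would be a rational function with a pole at $-i/t$. This is impossible, because the $\tau_j$ and $\bar\tau_j$, and hence $\mu-\mu'$, are integral over $\mathbb C[v]$.

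Taking $\mu'=0$ shows that $t_0$ is not constant on $\Omega$. Choose $t$ strictly between two of its values, and put $a=t\Sigma_n$ in (3). Then $z_n(v)/\Sigma_n\to t+i/v$ uniformly on $\Omega$. By stability, the functions
$$
u_n(v)=\Sigma_n^{-1}\log|F(v,z_n(v))|
$$
are harmonic. They are uniformly bounded above and tend to $0$ on the open set $\{t_0<t\}$. By Harnack's theorem and unique continuation, they tend to $0$ throughout $\Omega$.

At a generic point of $\{t_0>t\}$, however, all $c_\mu$ are nonzero and the numbers $\operatorname{Re}((t+i/v)\mu)$ are distinct, with negative minimum. There $u_n$ has a positive limit. This contradiction proves the claim.

Now fix $v\in\mathcal J$ and put $N=\sum(\operatorname{Re}\tau_j)\Pi_j$ and $S=\sum(\operatorname{Im}\tau_j)\Pi_j$. By the claim,
$$
\det\bigl(I-e^{-zN^\dagger+iyS^\dagger}e^{-zN-iyS}\bigr)=\sum_\mu c_\mu e^{-z\operatorname{Re}\mu-iy\operatorname{Im}\mu}
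$$
is independent of $y$. The same holds for its Taylor term of degree $m$, which is $\det(z(N+N^\dagger)+iy(S-S^\dagger))$. Thus $\det(T+T^\dagger+iy(S-S^\dagger))$ is constant in $y$.

In the inner product of Lemma 1, $T+T^\dagger$ is positive definite and $i(S-S^\dagger)$ is self-adjoint. Hence $S=S^\dagger$. So $S$ commutes with $T$ and $T^\dagger$, and irreducibility gives $S=\beta I$.

Summing the roots of the determinant of the block gives $\beta=\operatorname{tr}B_\alpha/(2m)$. This is constant, since the eigenvalues of $B_\alpha(\lambda)$ are continuous and lie in the spectrum of $\hat B$. ∎

### 3.2. Mode conversion

Put $\varphi_j=\nu_j/v$. Puiseux expansions at $v=0$ show that, for small $v>0$, every root $\tau$ of $\det Q_{v^2}(i\tau)$ with $\operatorname{Re}\tau>0$ satisfies $|v\,d\tau/dv|<\operatorname{Re}\tau$. For the rest of this section we choose $\mathcal I$ in that range. Then $\varphi_j'<0$ on $\mathcal J$.

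**Lemma 4.** *If $g_n\to0$, the ratios $\varphi_j'/\varphi_1'$ are constant on $\mathcal J$.*

*Proof.* Lemma 3 applies, and $\beta$ cancels in (5). Fix $v_0\in\mathcal J$, put $\rho_j=-\varphi_j'(v_0)>0$, and define, with the projections taken at $v_0$,
$$
\Phi(x_1,\dots,x_\ell)=\det\Bigl(I-\Bigl(\sum_jx_j\Pi_j^\dagger\Bigr)\Bigl(\sum_jx_j\Pi_j\Bigr)\Bigr).
$$
In (3) take $a=\sqrt{g_n}+1/n$ and $v=v_0+iy/\Sigma_n$, with $\operatorname{Re}y>0$. Then, locally uniformly in $y$,
$$
z\nu_j=i\Sigma_n\varphi_j(v_0)+\rho_jy+o(1).
$$
Along a subsequence, $\Sigma_n\varphi_j(v_0)\to\psi_j$ modulo $2\pi$. By Hurwitz's theorem, $\Phi\bigl((e^{-i\psi_j-\rho_jy})_j\bigr)$ has no zeros in $\operatorname{Re}y>0$. It cannot vanish identically, since it tends to $1$ as $y\to+\infty$.

Let $V\subset\mathbb R^\ell$ be the smallest subspace that contains $\rho$ and is spanned by integer vectors. By Kronecker's theorem, $\mathbb R\rho$ is dense in $V$ modulo $2\pi\mathbb Z^\ell$. Translating $y$ vertically and applying Hurwitz's theorem again gives
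$$
\Phi\bigl((e^{-i\psi_j-i\theta_j-\rho_jy})_j\bigr)\ne0\qquad(\theta\in V,\ y>0). \tag{6}
$$

Suppose that $\dim V\ge2$. The space $V$ contains an integer vector $k'$ with positive entries. Take an independent integer vector in $V$, subtract a suitable rational multiple of $k'$, and clear denominators. This gives a nonzero integer vector $k\in V$ with all $k_j\ge0$ and some $k_j=0$. Consider the polynomial
$$
P_y(X,X')=\Phi\bigl((e^{-i\psi_j-\rho_jy}X^{k_j}X'^{\,k_j'})_j\bigr).
$$
By (6) it has no zeros on $|X|=|X'|=1$, and it tends to $1$ as $y\to\infty$. The argument principle, with $y$ as homotopy parameter, shows that $P_y\neq0$ for $|X|\le1$, $|X'|=1$. The same argument then shows that $P_y(0,X')\ne0$ for $|X'|\le1$. Since $P_y(0,0)=1$, the leading coefficient of $P_y(0,\cdot)$ has modulus at most $1$.

To compute this coefficient, write $\Pi=\sum_{k_j=0}\Pi_j=ZZ'$, where the columns of $Z$ are eigenvectors of $T$ forming a basis of the range of $\Pi$. Then
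$$
P_y(0,X')=\det\bigl(I-x\,Z^\dagger Z\,x\,Z'Z'^\dagger\bigr),
$$
where $x$ is diagonal with entries $e^{-i\psi_j-\rho_jy}X'^{\,k'_j}$. As $y\to0$, the modulus of the leading coefficient tends to $\det(Z^\dagger Z)\det(Z'Z'^\dagger)$. This is the product of the squares of the nonzero singular values of $\Pi$.

The nonzero singular values of a projection are at least $1$, and they all equal $1$ only if the projection is orthogonal. Hence $\Pi=\Pi^\dagger$. Its range is then invariant under $T$ and $T^\dagger$, which contradicts irreducibility.

Thus $\dim V=1$. The continuous functions $\varphi_j'/\varphi_1'$ are rational at every $v_0\in\mathcal J$, and so they are constant. ∎

**Lemma 5.** *If $g_n\to0$, then $B_\alpha(\lambda)=2\beta I$ for all real $\lambda$.*

*Proof.* Let $t(\lambda)=\operatorname{Re}\operatorname{tr}T$, which is real-analytic for $\lambda<\lambda_c$. By Lemma 4, $\nu_j=r_jt(v^2)+b_jv$ with constants $r_j>0$ and $b_j\in\mathbb R$. Write the block of $Q_\lambda(p-\beta)$ as $p^2+\tilde B(\lambda)p+\tilde K(\lambda)$, so that $\tilde B=B_\alpha-2\beta I$. Then
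$$
\det(p^2+\tilde Bp+\tilde K)=\prod_j\bigl(p^2+(r_jt(v^2)+b_jv)^2\bigr)^{m_j}.
$$
Continue this identity in $v$ from $\mathcal J$ to $0$, and then to $v=iw$, $w>0$. The roots of the right side have real parts $\pm b_jw$. But as $w\to\infty$, the roots of $\det(\Gamma(\xi,p)+w^2)$, divided by $w$, approach the purely imaginary roots of $\det(Ap^2+I)$. So $b_j=0$, and
$$
\det(p^2+\tilde Bp+\tilde K)=\prod_j\bigl(p^2+r_j^2\,n(\lambda)\bigr)^{m_j},\qquad n=t^2. \tag{7}
$$
The function $n$ is a constant multiple of the coefficient of $p^{2m-2}$ on the left. Therefore $n$ and (7) extend analytically to all real $\lambda$.

The matrix $\tilde K$ is a block of $Q_\lambda(-\beta)$, whose $\lambda$-derivative is $-A^{-1}$. The analytic eigenvalue branches of $\tilde K$ thus have negative derivatives, and they pass from positive to negative values. Let $\lambda_*$ be a zero of $\det\tilde K$. By (7), $n(\lambda_*)=0$, and this zero of $\det\tilde K$ has order at least $m$. Each eigenvalue vanishes at most simply, so all $m$ of them vanish and $\tilde K(\lambda_*)=0$.

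Now (7) reads $\det(p^2+\tilde B(\lambda_*)p)=p^{2m}$, whence $\tilde B(\lambda_*)=0$. The matrix $\tilde B(\lambda)$ is Hermitian with constant eigenvalues, so it vanishes identically. ∎

### 3.3. The criterion

**Theorem 1.** *Let $d\ge2$ and let $C$ be any elasticity tensor.*

(i) *If* (CC) *holds, the truncated layer is stable for all $\sigma$, $L$ and $\gamma\ge0$.*

(ii) *If* (CC) *fails, there is $M$ such that the layer is unstable whenever $\Sigma\ge M$ and $g\le1/M$. In particular, every classical layer with $\Sigma\ge M$ is unstable.*

*Proof.* (i) Under (CC), each eigenspace of $\hat B$ is invariant under $A^{-1}$ and $K(0)$. On the eigenspace with eigenvalue $2\beta$, the substitution $A^{1/2}U=e^{-i\beta zx}W$ turns (2) into
$$
-W''+z^2(K(0)-\beta^2)W=h^2A^{-1}W .
$$
On this eigenspace $K(0)-\beta^2=Q_0(-\beta)>0$. Test with $W\ne0$ and put $w=-i\omega$. We obtain
$$
\frac{n_1}{w\tilde L^2}+\frac{\kappa^2n_2}{w}+wn_3=0,\qquad n_1,n_2,n_3>0 .
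$$
If $\operatorname{Re}w>0$, then $\arg\tilde L$ lies between $0$ and $-\arg w$, so $\operatorname{Re}(w\tilde L^2)>0$. The left side then has positive real part, which is a contradiction.

(ii) If no such $M$ exists, there are stable layers with $\Sigma_n\to\infty$ and $g_n\to0$. By Lemma 5, $\hat B$ is scalar on every block. Hence it commutes with $K(\lambda)$ for all $\lambda$ and $\xi$, and this is (CC). ∎

## 4. Classification of planar media with a frequency shift

Let $d=2$. Complex conjugation maps $(\xi,\omega)$ to $(-\xi,-\bar\omega)$, so we take $\xi=1$. Then
$$
A=\begin{pmatrix}c_{33}&c_{23}\\c_{23}&c_{22}\end{pmatrix},\qquad
B=\begin{pmatrix}2c_{13}&b\\b&2c_{23}\end{pmatrix},\qquad
E=\begin{pmatrix}c_{11}&c_{13}\\c_{13}&c_{33}\end{pmatrix}.
$$

### 4.1. Reduction to orthotropic media

**Lemma 6.** *If there are stable layers with $\Sigma_n\to\infty$ and $\gamma_nL_n/\Sigma_n\to0$, then* (CC) *or* (BFJ) *holds.*

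*Proof.* Suppose that (CC) fails. Then $(\hat B,K(\lambda))$ is irreducible for all but at most one $\lambda$. By Lemmas 2 and 3 and continuity, all roots of $\det Q_\lambda$ have real part $-\beta=-\frac14\operatorname{tr}\hat B$ for $0<\lambda<\lambda_c$. So $Q_\lambda(p-\beta)=p^2+\tilde Bp+\tilde K(\lambda)$ has a determinant that is even in $p$.

Here $\tilde B$ is nonzero and traceless, and the coefficient of $p$ gives $\operatorname{tr}(\tilde B\tilde K(\lambda))=0$. Choose a real symmetric traceless $S$ with $S^2=I$ and $\operatorname{tr}(S\tilde B)=0$. It anticommutes with $\tilde B$. It commutes with every $\tilde K(\lambda)$, and hence with $A$. Therefore
$$
S\Gamma(k)S=\Gamma(Rk),\qquad R=\begin{pmatrix}1&0\\-2\beta&-1\end{pmatrix}.
$$

The form $\mathcal W(Z)=\sum C_{ijlm}Z_{ij}Z_{lm}$ is nonnegative and vanishes exactly on the multiples of the rotation $J$ by $\pi/2$. The difference $\mathcal W(SZR^T)-\mathcal W(Z)$ vanishes on matrices of rank one, so it equals $t\det Z$ for a constant $t$. Taking $Z=J$ and then $Z=SJR^T$ gives
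$$
t=\mathcal W(SJR^T)=-t.
$$
Thus $SJR^T=\pm J$, and $R$ is orthogonal. It follows that $\beta=0$ and $S=\pm\operatorname{diag}(1,-1)$. So $c_{13}=c_{23}=0$, and $b\neq0$ because (CC) fails.

For $0<\lambda<\lambda_c$ the roots $p$ are imaginary, and for $\lambda\ge\lambda_c$ some root is real. In both cases $f_\lambda$ has a real root, so $\delta(\lambda)\ge0$. ∎

### 4.2. Zeros of the dispersion function

Let the medium be orthotropic with $b\neq0$, and suppose that the roots $\pm p_1,\pm p_2$ of $f_\lambda(p^2)$ are distinct. The polarizations are $(b,\mp\ell_j)$, where
$$
\ell_j=\frac{c_{11}-\lambda}{p_j}+c_{33}p_j,\qquad \ell_1\ell_2=\frac{b^2(c_{11}-\lambda)}{c_{22}\,p_1p_2}. \tag{8}
$$
The second identity follows by evaluating $f_\lambda$ at $(\lambda-c_{11})/c_{33}$. Put $q=\ell_1/\ell_2$. Separating the solutions by their parity about the midline shows that, for $z\ne0$, $D(\lambda,z)=0$ if and only if
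$$
\sin\tfrac{p_1z}2\cos\tfrac{p_2z}2=q^{\pm1}\cos\tfrac{p_1z}2\sin\tfrac{p_2z}2 \tag{9}
$$
for one of the two signs.

For the rest of this subsection assume (BFJ). The roots of $f_\lambda$ are real, and their product has the sign of $(c_{11}-\lambda)(c_{33}-\lambda)$. They are negative at $\lambda=0$ and positive for large $\lambda$. Hence they are negative below $\min(c_{11},c_{33})=\lambda_c$, positive above $\max(c_{11},c_{33})$, and of opposite signs in between.

We have $c_{11}\ne c_{33}$, since otherwise $f_{\lambda_c}$ would have the positive root $b^2/(c_{22}c_{33})$. So the constant term of $f_\lambda$ vanishes simply at $\lambda_c$. It follows that $\delta(\lambda_c)>0$, because $\delta$ would otherwise change sign there.

Since $\delta\geq 0$, it has an analytic square root on $(0,\infty)$. We can therefore write $p_j=i\nu_j$ with $\nu_j>0$ analytic on $(0,\lambda_c)$. We label them so that $\nu_1\asymp(\lambda_c-\lambda)^{1/2}$ near $\lambda_c$, while $\nu_2$ is analytic and positive there. By (8), $q>0$. Also $q=1$ only if $\nu_1=\nu_2$, because $(c_{11}-\lambda)/\nu-c_{33}\nu$ decreases in $\nu$. Define $X(\lambda)\in(0,\infty]$ and the **critical value** $g_*$ by
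$$
\tanh(\nu_1X)\tanh(\nu_2X)=\min(q,q^{-1}),\qquad g_*=\sup_{0<\lambda<\lambda_c}\lambda X(\lambda)^2 . \tag{10}
$$

As $\lambda\to\lambda_c$, (8) gives $\min(q,q^{-1})\asymp\nu_1$, so $X$ stays bounded. As $\lambda\to0$ we have $|1-q|\ge\sqrt\delta/M\ge\lambda/M'$, so $X=O(\log(1/\lambda))$. Consequently $g_*$ is finite exactly when $\delta$ has no zero in $(0,\lambda_c)$.

**Lemma 7.** *There is $\theta_0>0$ with the following property. If $D(\lambda,z)=0$, $\lambda>0$ and $0<\arg z<\pi/2$, then*
$$
\lambda<\lambda_c,\qquad \operatorname{Re}z\le2X(\lambda),\qquad \operatorname{Re}z\le M\log(2+|z|),\qquad \arg z\ge\theta_0 .
$$

*Proof.* We first exclude $\lambda\ge\lambda_c$. By Hurwitz's theorem we may omit finitely many values of $\lambda$ and use (9).

If $p_1,p_2>0$, then $q<0$ by (8). Both numbers $\tan(p_jz/2)$ lie in the upper half-plane, so (9) fails.

If one root is $p>0$ and the other is $i\nu$, then $q$ is imaginary. So (9) makes $\tan(pz/2)/\tanh(\nu z/2)$ real. Put $\theta=\arg z$ and $a_n=(n+\frac12)\pi$. The expansions
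$$
\tan w=\sum_{n\ge0}\frac{2}{a_n^2/w-w},\qquad \tanh w=\sum_{n\ge0}\frac2{a_n^2/w+w}
$$
show that the numerator has argument in $(\theta,\pi-\theta)$ and the denominator has argument in $(-\theta,\theta)$. The quotient is therefore not real.

Let now $\lambda<\lambda_c$. Equation (9) becomes
$$
\tanh(\nu_1z/2)=q^{\pm1}\tanh(\nu_2z/2). \tag{11}
$$
The function $\tanh$ maps the line $\operatorname{Re}w=r>0$ onto the circle with diameter $[\tanh r,\coth r]$. Taking moduli in (11) gives $\operatorname{Re}z\le2X$.

This implies the logarithmic bound near $\lambda_c$. On a compact subset of $[0,\lambda_c)$, the eigenvalues of $T$ and $T^\dagger$ are real and at least some $\nu_0>0$. Triangularization bounds both exponentials in the last factor of (4) by $M(1+|z|)e^{-\nu_0\operatorname{Re}z}$. Their product has the eigenvalue $1$, so the logarithmic bound holds there too.

In particular, the zeros with $\arg z\le\pi/4$ are uniformly bounded. There are no zeros with $z\ge0$ and $0\le\lambda\le\lambda_c$, by the Fourier argument in Lemma 1, since $Q_\lambda(p)>0$ for almost every real $p$. Compactness now yields $\theta_0$. ∎

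**Lemma 8.** *If $\gamma>0$ and there is no mode with $\kappa>0$ and real $\omega>0$, then the layer is stable.*

*Proof.* The function $\omega\mapsto\mathcal D(\kappa\tilde L,\omega\tilde L)$ is holomorphic near the closed upper half-plane, and it has no zeros there when $\kappa=0$. For $\kappa>0$ it has no real zeros. Indeed, $\omega<0$ is excluded by conjugation and the reflection $x_1\to-x_1$, while $\omega=0$ corresponds to $\lambda=0$ and $z>0$.

Zeros cannot enter from infinity while $\kappa$ stays bounded. To see this, test (2) with a normalized solution:
$$
h^2=n_1+zn_2+z^2n_3,\qquad n_j\in\mathbb R,\quad n_1>0,\quad |n_2|\le M\sqrt{n_1},\quad |n_3|\le M .
$$
If $|\omega|\to\infty$, then $z$ is bounded, $\operatorname{Im}z=O(1/|\omega|)$ and $n_1\asymp|\omega|^2$. So $\operatorname{Im}h^2$ is bounded and $\operatorname{Re}h^2\to+\infty$, which gives $\operatorname{Im}h\to0$. This contradicts $\operatorname{Im}h\ge\Sigma-o(1)$.

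By the argument principle, the number of zeros in the upper half-plane is zero for every $\kappa$. ∎

### 4.3. The sharp threshold

**Theorem 2.** *Let $d=2$ and let $C$ be any elasticity tensor. Exactly one of the following cases occurs.*

(i) (CC) *holds, and every layer is stable.*

(ii) (BFJ) *holds. Then, with $g_*$ given by* (10):

- (a) *the layer is stable if $g\ge M\log^2(2+\Sigma)$;*
- (b) *the layer is stable if $g>g_*(1+M\Sigma^{-2})$;*
- (c) *for each $g_0<g_*$ there is $\Sigma_0(C,g_0)$ such that the layer is unstable if $g\le g_0$ and $\Sigma\ge\Sigma_0$.*

(iii) *Neither condition holds, and the layer is unstable if $\Sigma\ge M(1+\gamma L)$.*

*In particular, for fixed $\gamma L>0$ and all sufficiently large $\Sigma$, the layer is stable if and only if* (BFJ) *or* (CC) *holds.*

*Proof.* The cases are disjoint because (BFJ) implies $b\neq0$ and $c_{11}\ne c_{33}$. Parts (i) and (iii) follow from Theorem 1 and Lemma 6.

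For (a) and (b), by Lemma 8 it suffices to exclude a mode with $\kappa,\omega>0$. Suppose that one exists, and write $\omega=\gamma\tan\theta$. Then
$$
h=vz=\gamma L\tan\theta+\Sigma e^{i\theta}\sin\theta,\qquad \operatorname{Re}h\ge2\sqrt g\sin\theta,\qquad \operatorname{Im}h=\Sigma\sin^2\theta. \tag{12}
$$
By Lemma 7, $\theta\ge\arg h\ge\theta_0$, so $|h|\le\Sigma/\sin\theta_0$. The same lemma and $v^2<\lambda_c$ give
$$
2\sqrt g\sin\theta_0\le\operatorname{Re}h\le Mv\log(2+|h|/v)\le M'\log(2+\Sigma).
$$
This proves (a).

If $g_*<\infty$, Lemma 7 also gives $\operatorname{Re}h\le2\sqrt{g_*}$. Hence $g\le g_*(1+\cot^2\theta)$, and $\cot\theta\le\operatorname{Re}h/\operatorname{Im}h\le M/\Sigma$. This proves (b).

For (c), suppose that there are stable layers with $\Sigma_n\to\infty$ and $g_n\to g<g_*$. Put $\varphi_j(v)=\nu_j(v^2)/v$. At $\sqrt{\lambda_c}$ the function $\varphi_1'$ is unbounded and $\varphi_2'$ is bounded. Also $\varphi_2'\not\equiv0$, since $\varphi_2\to\infty$ as $v\to0$. So these two analytic functions are linearly independent. We can therefore choose $v_0$ such that $\delta(v_0^2)>0$, $v_0^2X(v_0^2)^2>g$, and the two numbers $\rho_j=-\varphi_j'(v_0)$ are rationally independent. Evaluate $\nu_j$, $q$ and $X$ at this point.

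Take $x\in(2\sqrt g/v_0,\,2X)$ and choose $a>0$ with $a+g/(av_0^2)=x$. In (3) put $v=v_0+iy/\Sigma_n$. Then
$$
z\,\nu_j(v^2)=i\Sigma_n\varphi_j(v_0)+\rho_jy+\nu_jx+o(1).
$$
Equation (11) with the plus sign says that $(\nu_1z,\nu_2z)$ is a zero of
$$
\Psi(w)=(1-e^{-w_1})(1+e^{-w_2})-q(1+e^{-w_1})(1-e^{-w_2}).
$$
As in (6), the theorems of Hurwitz and Kronecker give $\Psi(i\theta+\rho y+\nu x)\ne0$ for all $\theta\in\mathbb R^2$ and $y>0$. The limit functions are not identically zero, because $0,\rho_1,\rho_2,\rho_1+\rho_2$ are distinct.

Put $r_j=(\nu_jx+\rho_jy)/2$. We have shown that the circles with diameters
$$
[\tanh r_1,\coth r_1]\qquad\text{and}\qquad[q\tanh r_2,q\coth r_2]
$$
are disjoint for small $y>0$. By (10), they are externally tangent when $r_j=\nu_jX$. They therefore intersect when both $r_j$ are slightly smaller. Taking $x$ close to $2X$ and then $y$ small gives a contradiction. ∎

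The table compares the three models. Its first column of results is from [2, 13].

| Planar medium | Unbounded, $\gamma=0$ | Truncated, $\gamma=0$, large $\Sigma$ | Truncated, fixed $\gamma L>0$, large $\Sigma$ |
|---|---|---|---|
| (BFJ) | stable | unstable | stable |
| Orthotropic, $c_{11}=c_{22}=c_{33}$ | unstable | stable | stable |
| Other orthotropic, $b\ne0$ | unstable | unstable | unstable |

**Remark 1.** A three-dimensional medium that is transversely isotropic about the $x_3$-axis splits into a planar orthotropic problem and a scalar equation without mixed derivatives. The scalar equation is stable by the proof of Theorem 1(i). So Theorem 2 also classifies these media.

**Remark 2.** Under (BFJ), the instability is caused by the walls. Take instead the sliding conditions $u_2=\partial_2u_1=0$; compare the reflection argument in [6]. Solutions of (2) then extend periodically by reflection. For $\gamma=0$, each modal frequency is thus a frequency of the unbounded layer with damping $\Sigma/L$, which is stable under (BFJ).

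## 5. Classical layers with arbitrary damping

### 5.1. Instability for every profile

**Theorem 3.** *The classical truncated layer is unstable for every $L>0$ and every $\Sigma>0$ in each of the following cases.*

(i) *The medium is isotropic, with speeds $c_p>c_s$, in any dimension. In this case, for every $\kappa>0$ there are infinitely many growing modes, with*
$$
\operatorname{Im}\omega_n\sim\frac{\kappa\Sigma\log n}{4\pi^2n^2}\qquad(n\to\infty).
$$

(ii) *The medium is an orthotropic plane, $b\ne0$, $\delta(0)>0$, and $\nu_1(0)/\nu_2(0)$ is not a quotient of two odd integers. Here $-\nu_j(0)^2$ are the roots of $f_0$.*

(iii) *The medium is an orthotropic plane, $\delta(0)<0$, and $c_{11}c_{22}\ne c_{33}^2$.*

*Proof.* For $\gamma=0$, (3) gives $v=i\Sigma/(z-a)$. So $\operatorname{Im}v>0$ exactly when $\operatorname{Re}z>a$, and $\lambda=O(|z|^{-2})$ as $z\to\infty$.

(i) Displacements in the plane spanned by $\xi$ and the $x_d$-axis satisfy the planar problem. There $\nu_{p,s}=(1-\lambda/c_{p,s}^2)^{1/2}$, and $q$ equals $\nu_p\nu_s$ or its reciprocal. One of the equations (9) is
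$$
(1-\nu_p\nu_s)\sinh\frac{(\nu_p+\nu_s)z}2=(1+\nu_p\nu_s)\sinh\frac{(\nu_p-\nu_s)z}2 .
$$
For large $z$ it reads
$$
\sinh\bigl(z+O(z^{-1})\bigr)=\chi z\bigl(1+O(z^{-2})\bigr),\qquad \chi=\frac{c_p^2-c_s^2}{c_p^2+c_s^2}.
$$
This is a perturbation of the Papkovich–Fadle equation of a clamped strip. Put $z_n=\log(4\pi\chi n)+i(2\pi n+\pi/2)$. At $z=z_n+\zeta$, the quotient of the two sides tends to $e^\zeta$ locally uniformly. So there are roots $z_n+o(1)$, and their real parts eventually exceed $a$. The formula $\omega=i\kappa\Sigma/(z-a)$ gives the stated rate.

In the other two cases the roots $p_j(0)$ are simple, so $p_j(\lambda)z=p_j(0)z+O(1/z)$ and $q(\lambda)\to q(0)$. Define
$$
\Psi_\pm(z)=(1-x_1)(1+x_2)-q(0)^{\pm1}(1+x_1)(1-x_2),\qquad x_j=e^{ip_j(0)z}.
$$
It suffices to find $z_n\to\infty$ with $\operatorname{Re}z_n\ge x>0$ such that, for one sign, $\Psi_\pm(z_n+\zeta)$ converges locally uniformly to a nonzero function vanishing at $\zeta=0$. Hurwitz's theorem then gives growing modes for every $a<x$.

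(ii) By (8), $q(0)$ is positive and different from $1$, so (10) defines $X(0)<\infty$. If the ratio is irrational, take $x$ slightly less than $2X(0)$. The two circles in the proof of Theorem 2 intersect, and Kronecker's theorem supplies $z_n=x+iy_n$.

If the ratio is rational, write $\nu_j(0)=k_j\nu$ with one $k_j$ even and the other odd. Then the points $z_n=2X(0)+(2n+1)\pi i/\nu$ are zeros of $\Psi_+$ or of $\Psi_-$, and they differ by periods.

(iii) Here $b\neq0$, and $p_{1,2}(0)=\pm r+i\nu$ with $r,\nu>0$ and $p_1p_2=-\sqrt{c_{11}/c_{22}}$. By (8),
$$
\ell_1\mp\ell_2=(p_1\mp p_2)\bigl(c_{33}\pm\sqrt{c_{11}c_{22}}\bigr)\ne0,
$$
so $q\ne\pm1$. Choose $z_n=z_0-2\pi n/p_2$ with $e^{ip_2z_0}=(q-1)/(q+1)$. Then $\operatorname{Re}z_n\to+\infty$ and $e^{ip_1z_n}\to0$. Hence $\Psi_+(z_n+\zeta)\to(q-1)(e^{ip_2\zeta}-1)$. ∎

Cases (ii) and (iii) together cover almost every orthotropic plane.

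### 5.2. Representative examples

**Isotropic media.** Here $c_s^2\le g_*\le c_p^2$. To see this, write $\nu_j=\tanh r_j$ for $j=s,p$, and put $X_j=r_j/\nu_j$. By (10), $X_s\le X\le X_p$. Moreover $vX_j=c_jr_j/\sinh r_j\le c_j$, and $vX_s\to c_s$ as $v\to c_s$. The critical shift thus lies asymptotically between $c_s^2/(L\Sigma)$ and $c_p^2/(L\Sigma)$.

**Media (I) and (II) of [13].** These have $(c_{11},c_{22},c_{12},c_{33})=(4,20,3.8,2)$ and $(36,1,2,1)$. Both satisfy (BFJ) with $\delta>0$ on $[0,\infty)$. For $r=\nu_1(0)/\nu_2(0)$, the sum $r+1/r$ equals $50.36/(8\sqrt5)$ and $14/3$ respectively, so $r$ is irrational in both cases. By Theorem 3, every classical truncated layer is unstable for these media.

**A resonant medium.** The next result shows that the lower bound on $\Sigma$ in Theorem 1(ii) cannot be removed.

**Proposition 1.** *Let the medium be orthotropic with $c_{11}=c_{22}=6$, $c_{33}=1$ and $c_{12}=\sqrt{17}-1$. Then* (CC) *fails, but there is $\Sigma_*>0$ such that every layer with $\Sigma<\Sigma_*$ is stable.*

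*Proof.* We have $\delta=25\lambda^2-112\lambda+256>0$, so (BFJ) holds. At $\lambda=0$ we find $\nu_2=3\nu_1=\sqrt3$ and $q=17/3$. With $w=z/(2\sqrt3)$, the two equations (9) become
$$
\sinh2w\,\bigl(\cosh^2w-\tfrac17\bigr)=0,\qquad \sinh2w\,\bigl(\cosh^2w-\tfrac67\bigr)=0. \tag{13}
$$
Each has only simple, purely imaginary roots.

We claim that $\sqrt\lambda\operatorname{Im}z\ge\Sigma_*>0$ for all the zeros in Lemma 7. Otherwise there are such zeros with $\sqrt{\lambda_n}\,|z_n|\to0$, because $\arg z_n\ge\theta_0$. Since $D(\lambda,0)=1$, the $z_n$ stay away from $0$. So $\lambda_n\to0$ and $\lambda_nz_n\to0$, while $\operatorname{Re}z_n\le2X(\lambda_n)$ is bounded.

Translate by imaginary periods of (13) and pass to a subsequence. One of the equations (9) then converges locally uniformly to the corresponding equation (13), and the translates of $z_n$ converge to one of its roots. But $-\bar z_n\ne z_n$ solves the same equation (9), and its translates have the same limit. This contradicts simplicity and proves the claim.

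By (12) and Lemma 8, every layer with $\gamma>0$ and $\Sigma<\Sigma_*$ is stable. Hurwitz's theorem extends this to $\gamma=0$. The limiting determinant is not identically zero, since (2) is coercive for $\omega\in i(0,\infty)$. ∎

## 6. Conclusions and discussions

For the classical PML with Dirichlet walls, stability for all profiles is equivalent to (CC), in every dimension and for every elastic medium. In the plane, a frequency shift makes the media satisfying (BFJ) stable again, with the asymptotic threshold $\gamma L\Sigma=g_*$. Several questions remain.

The first concerns estimates. Stability here has the modal meaning of [2, 13], and we have not proved time-domain bounds in the stable cases.

The second is the classification of shifted layers in general three-dimensional media. Lemma 3 gives a necessary condition and Remark 1 covers transverse isotropy, but we have no general analogue of Lemma 7.

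The last concerns other boundaries. Traction-free and impedance walls lead to other reflection matrices, and a box clamped on all sides does not separate. Neither is covered by our results.
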